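# Rational anomalies and holomorphic blocks in 4d

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the index of a 4d $\mathcal N=1$ gauge theory can split into finitely many holomorphic blocks. We allow fugacities for symmetries broken by the ABJ anomaly, whose effect is measured by a bilinear form $\kappa$. For simple or $U(1)$ gauge group and non-resonant fugacities, we prove that the index with surface defects is a finite sum of products if and only if $\kappa$ is rational. For unitary and symplectic theories with enough fundamentals, an irrational $\kappa$ already rules out factorisation without defects. In the rational case we obtain finiteness for any gauge group and matter content, also on lens spaces. For SQED with an anomalous phase of order $N$, the number of blocks at large FI parameter is exactly $NN_f$.

## 1 Introduction

Localisation reduces supersymmetric partition functions to matrix integrals, and these often remember how the underlying space can be cut into pieces. The best known instance occurs in 3d $\mathcal N=2$ theories, whose partition functions are finite sums of products of solid torus partition functions, the holomorphic blocks [2], [3].

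The 4d counterpart was found on $S^3\times S^1$ in [4], [5], and was developed by Nieri and Pasquetti [1] for lens spaces $L_r\times S^1$ and for $S^2\times T^2$. They showed that the integrand is a product of two $D^2\times T^2$ factors if all gauge and mixed gauge anomalies vanish. Summing residues in SQED and $SU(2)$ SQCD, they obtained
$$
I=e^{-i\pi\mathcal P}\sum_{c=1}^{R}\mathcal B_c\,\tilde{\mathcal B}_c\ .\tag{1.1}
$$
Here $\mathcal P$ is the global anomaly polynomial. On the sphere, $\mathcal B_c$ and $\tilde{\mathcal B}_c$ are periodic in the flavour chemical potentials, with periods $\omega_1$ and $\omega_2$ respectively.

The blocks have since been derived by localisation [6], [7], and (1.1) underlies the conjectured modular properties of general indices [8], [9]. For $SU(2)$ theories the convergence of the residue sums is problematic [10], [11]. On the mathematical side, finite systems of difference equations are known for several families of elliptic hypergeometric integrals [12], [13], [14]. There anomaly cancellation appears as the balancing condition, see [15].

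All of this work assumes that the anomalies vanish. They obstruct the manipulation of the integrand used in [1], but that does not decide whether the integral factorises for some other reason, or whether complete cancellation is needed. This note addresses both questions.

The mixed anomalies with two gauge legs combine into a symmetric form $\kappa$ on the cocharacter lattice. Let $\mathcal R$ be the least number of terms in a decomposition of the index with a surface defect inserted in each solid torus. Our main result is
$$
\mathcal R<\infty\quad\Longleftrightarrow\quad \kappa\ \text{is rational}\ .\tag{1.2}
$$
It holds for simple or $U(1)$ gauge group, any matter content free of cubic gauge anomaly, and all non-resonant fugacities. More precisely, we prove the following.

- **Integrand.** For every gauge group, the integrand is a finite sum of block products exactly when the cubic anomaly vanishes and $\kappa$ is rational. We find the minimal number of terms.
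- **Irrational $\kappa$.** In the setting of (1.2), the index is a non-degenerate pairing between two infinite dimensional spaces of defects. For $SU(n+1)$ and $USp(2n)$ with at least $n+1$ fundamentals and any further charged matter, we deduce that (1.1) is impossible for the index without defects.
- **Rational $\kappa$.** For every gauge group, $\mathcal R$ obeys an explicit bound, which is attained in SQED. The index on every $L_r\times S^1$ takes the form (1.1), with meromorphic blocks, as a function of any one non-anomalous flavour fugacity.

Rational non-zero values of $\kappa$ have a physical meaning. In abelian theories they are the chiral rotations that survive as non-invertible symmetries [16], [17].

Our arguments adapt several classical ideas. The necessity proof is modelled on the completeness of a sufficiently dense lattice of coherent states [18]. The finiteness proof uses Sister Celine's counting argument [19], together with a generic twist as in [20]. The contour is handled by partial fractions of the kind used in [21].

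In section 2 we treat the integrand, and in section 3 we introduce the defects and their Ward identities. Sections 4 and 5 deal with irrational and rational anomalies, with SQCD and SQED as the respective examples. Special functions and three computations are collected in the appendices.

## 2 4d $\mathcal N=1$ index

### 2.1 Chiral and vector multiplets

As in [1] we set
$$
p=e^{2\pi i\omega_1/\omega_3},\qquad q=e^{2\pi i\omega_2/\omega_3},\qquad Q=\omega_1+\omega_2 ,
$$
with $|p|,|q|<1$ and $\omega_1/\omega_2\notin\mathbb R$. The gauge group $G$ is compact and connected, of rank $n$. It has maximal torus $T$, cocharacter lattice $\Lambda$ and weight lattice $\Lambda^*$. The gauge fugacity is $z=e^{2\pi iZ/\omega_3}\in T_{\mathbb C}$, so that $q^\lambda p^\mu z$ corresponds to $Z+\omega_2\lambda+\omega_1\mu$.

Let $\rho_i$ be the non-zero weights of the chirals, listed with multiplicity. Each carries a fugacity $t_i=e^{2\pi iX_i/\omega_3}$, which includes the R-charge and is constant on each irreducible multiplet. We assume that the form
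$$
B=\sum_i\rho_i\otimes\rho_i
$$
is positive definite. Dropping factors independent of $z$, the index for $|t_i|<1$ is
$$
I=\oint_T F,\qquad F(z)=z^{\xi}\prod_{\alpha>0}\Theta(z^\alpha;p)\,\Theta(z^{-\alpha};q)\prod_i\Gamma(t_iz^{\rho_i})\ .\tag{2.1}
$$
The integral uses the Haar measure, $\alpha$ runs over the positive roots, and the FI parameter $\xi$ is a character of $G$.

### 2.2 Anomalies and factorisation

The GGG anomaly, and the combined GGR and GGF anomalies, are
$$
A=\sum_i\rho_i^{\otimes3},\qquad 
\kappa=\frac1{\omega_3}\Big[\sum_i\Big(X_i-\frac Q2\Big)\rho_i\otimes\rho_i+Q\sum_{\alpha>0}\alpha\otimes\alpha\Big].\tag{2.2}
$$
We call $\kappa$ *rational* if $\kappa(\Lambda,\Lambda)\subset\mathbb Q$, and *irrational* otherwise. Define
$$
\Lambda_\kappa=\{\lambda\in\Lambda:\kappa(\lambda,\Lambda)\subset\mathbb Z\},\qquad N_\kappa=|\Lambda/\Lambda_\kappa|\ .
$$
Then $N_\kappa$ is finite exactly when $\kappa$ is rational.

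From (A.1) and (A.2) we get
$$
\frac{F(q^\lambda p^\mu z)F(z)}{F(q^\lambda z)F(p^\mu z)}
=(-1)^{B(\lambda,\mu)}\,e^{-2\pi i\kappa(\lambda,\mu)}\,
e^{-\frac{2\pi i}{\omega_3}A\left(\lambda,\mu,Z+\frac{\omega_2\lambda+\omega_1\mu}{2}\right)} .\tag{2.3}
$$
Since $B(\lambda,\mu)\equiv A(\lambda,\lambda,\mu)$ mod 2, for $A=0$ the right hand side is just $e^{-2\pi i\kappa(\lambda,\mu)}$.

We ask for a decomposition
$$
F=\sum_{c=1}^R\Upsilon_c(Z)\,\tilde\Upsilon_c(Z)\tag{2.4}
$$
into meromorphic functions, with $\Upsilon_c$ periodic under $\omega_1\Lambda$ and $\tilde\Upsilon_c$ periodic under $\omega_2\Lambda$. *We claim that (2.4) exists if and only if $A=0$ and $\kappa$ is rational, and that the least $R$ is then $N_\kappa$.*

**Lower bound.** If (2.4) holds, the matrix $F(q^\lambda p^\mu z)$, with rows $\lambda$ and columns $\mu$, has rank at most $R$ at generic $z$.

Suppose $A\neq0$, and choose $\lambda_0$ with $A(\lambda_0,\lambda_0,\lambda_0)\ne0$. Take $\lambda=j\lambda_0$ and $\mu=k\lambda_0$, with $0\le j,k\le R$. After rescaling rows and columns, (2.3) gives entries $g_{jk}w^{jk}$. Here the $g_{jk}$ are non-zero constants and $w$ is a non-constant function of $Z$. Only the diagonal contributes to the top power of $w$ in the determinant. The determinant is therefore non-zero, a contradiction.

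If $A=0$, the rescaled rows are the characters $e^{-2\pi i\kappa(\lambda,\cdot)}$. Distinct characters are linearly independent, so $R\ge N_\kappa$.

**Construction.** Let $A=0$ and $N_\kappa<\infty$. The modular formula (A.3) gives $F=g\,\Upsilon\tilde\Upsilon$, where $\Upsilon,\tilde\Upsilon$ have the required periods and $\log g$ is a polynomial of degree at most two.

By (2.3), the ratios $g(Z+\omega_1\mu)/g(Z)$ are periodic under $\omega_2\Lambda_\kappa$. They therefore define a line bundle on the abelian variety $(\Lambda\otimes\mathbb C)/(\omega_1\Lambda+\omega_2\Lambda_\kappa)$. Let $h$ be a non-zero meromorphic section. Then $g/h$ is $\omega_1\Lambda$-periodic and $h$ is $\omega_2\Lambda_\kappa$-periodic.

Decompose $h=\sum_\chi h_\chi$ under $\omega_2\Lambda$, where $\chi$ runs over the $N_\kappa$ characters of $\Lambda/\Lambda_\kappa$. For each $\chi$, choose an $\omega_1\Lambda$-periodic ratio of theta functions $\vartheta_\chi$ with multiplier $\chi$ under $\omega_2\Lambda$. Then
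$$
F=\sum_\chi\Big(\Upsilon\,\vartheta_\chi\,\frac gh\Big)\Big(\tilde\Upsilon\,\frac{h_\chi}{\vartheta_\chi}\Big)
$$
is a decomposition with $N_\kappa$ terms.

A property of the integrand need not survive integration, so we now turn to the index itself. From here on we assume $A=0$, as consistency of the gauge theory requires.

## 3 Surface defects

### 3.1 Integration contour

By a *minimal relation* we mean a relation $\sum n_i\rho_i=0$ with coprime positive integers $n_i$, such that no proper subset of the weights involved is linearly dependent. It involves at most $n+1$ weights. The fugacities are *non-resonant* if
$$
\prod_i t_i^{n_i}\notin p^{\mathbb Z}q^{\mathbb Z}\quad\text{for every minimal relation.}
$$

Let $\mathcal H$ be the vector space of functions
$$
\Psi=\frac{h(z)}{\prod_i(s_iz^{\rho_i};p,q)_\infty},\qquad h\ \text{holomorphic on }T_{\mathbb C},\quad s_i\in t_i\,p^{\mathbb Z}q^{\mathbb Z}.\tag{3.1}
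$$
In appendix B.1 we continue $\oint_T\Psi$ in the variables $s_i$, starting from $|s_i|<1$. The result is meromorphic, with poles only at
$$
\prod_i(s_ip^{a_i}q^{b_i})^{n_i}=1,\qquad a_i,b_i\geq0,\tag{3.2}
$$
for minimal relations $(n_i)$. At non-resonant fugacities it defines a linear functional $J$ on $\mathcal H$ with three properties.

- **(J1)** $J$ is invariant under $z\to q^\lambda p^\mu z$ and under the Weyl group.
- **(J2)** For fixed $s$, $|J(\Psi)|$ is bounded by a constant times the maximum of $|h|$ on a fixed compact set.
- **(J3)** $J(\Psi)=\oint_T\Psi$ if $h$ is divisible by the product of those finitely many factors $1-s_ip^aq^bz^{\rho_i}$ of the denominator that have $|s_ip^aq^b|\ge1$.

### 3.2 Ward identities

A surface defect on the core of one solid torus multiplies $F$ by an elliptic function. We allow the poles produced by vortex configurations of the chirals [22]. For $K\geq1$ set
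$$
D_K=\prod_{\alpha>0}\Theta(z^\alpha;p)\prod_i\prod_{j=1}^K\Theta(t_iq^{-j}z^{\rho_i};p)\ .\tag{3.3}
$$
For a character $\chi:\Lambda\to\mathbb C^*$, let $\mathcal D_{\chi,K}$ be the space of meromorphic functions $f$ such that
$$
f(p^\mu z)=\chi(\mu)f(z),\qquad D_Kf\ \text{is holomorphic}.
$$
Let $\mathcal D_\chi$ be the union over $K$. A tilde denotes the same objects with $p\leftrightarrow q$.

By (A.1), $F/(D_K\tilde D_{K'})$ is a monomial times $\prod_i\Gamma(t_iq^{-K}p^{-K'}z^{\rho_i})$. At non-resonant fugacities we can thus define
$$
\langle f,\tilde f\rangle=J(Ff\tilde f)\ .\tag{3.4}
$$
We call the Weyl invariant elements of $\mathcal D_1$ and $\tilde{\mathcal D}_1$ *defects*. Both spaces of defects are infinite dimensional, since the polar divisors can be arbitrarily large.

A block decomposition in which each defect affects only its own solid torus reads $\langle f,\tilde f\rangle=\sum_c\mathcal B_c[f]\tilde{\mathcal B}_c[\tilde f]$. The least number of terms is the rank of (3.4) on defects. This is the number $\mathcal R$ in (1.2).

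Large gauge transformations act by
$$
U^\lambda f=\frac{(Ff)(q^\lambda z)}{F(z)},\qquad 
\tilde U^\mu\tilde f=\frac{(F\tilde f)(p^\mu z)}{F(z)}\ .
$$
If $|\rho_i(\lambda)|\le L$ for all $i$, then
$$
U^\lambda:\ \mathcal D_{\chi,K}\to\mathcal D_{\chi c_\lambda,K+L},\qquad c_\lambda=e^{-2\pi i\kappa(\lambda,\cdot)},\tag{3.5}
$$
and likewise for $\tilde U^\lambda$. The multiplier follows from (2.3). To check the poles, note that $Ff$ is a holomorphic function times $\prod_{\alpha>0}\Theta(z^{-\alpha};q)\prod_i\Gamma(t_iq^{-K}z^{\rho_i})$. The shift changes the first product by a monomial, and $\Gamma(q^jx)/\Gamma(x)$ is holomorphic for $j\ge0$.

Property (J1) now gives the Ward identities
$$
\langle U^\lambda f,\tilde f\rangle=\tilde\chi(\lambda)^{-1}\langle f,\tilde f\rangle,\qquad
\langle f,\tilde U^\mu\tilde f\rangle=\chi(\mu)^{-1}\langle f,\tilde f\rangle,\tag{3.6}
$$
for $f\in\mathcal D_\chi$ and $\tilde f\in\tilde{\mathcal D}_{\tilde\chi}$.

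We will also need explicit bases. From (A.1),
$$
\frac{\tilde D_K(z)}{\tilde D_K(q^\mu z)}=d_\mu z^{B_K\mu},\qquad |d_\mu|=|q|^{\frac12B_K(\mu,\mu)+O(|\mu|)},\tag{3.7}
$$
where $B_K=KB+\sum_{\alpha>0}\alpha\otimes\alpha$. Hence for $\nu\in\Lambda^*$ the series
$$
\tilde f_{\nu,\chi}=\sum_{\mu\in\Lambda}\chi(\mu)^{-1}\psi_\nu(q^\mu z),\qquad \psi_\nu=\frac{z^\nu}{\tilde D_K},\tag{3.8}
$$
converges to an element of $\tilde{\mathcal D}_{\chi,K}$ that depends holomorphically on $\chi$.

For any $\tilde f\in\tilde{\mathcal D}_{\chi,K}$, quasi-periodicity fixes all Laurent coefficients of $\tilde D_K\tilde f$ in terms of one for each class in $\Lambda^*/B_K\Lambda$. Letting $\nu$ run over representatives of these classes, (3.8) therefore gives a basis. In particular
$$
\dim\mathcal D_{\chi,K}=\dim\tilde{\mathcal D}_{\chi,K}=\det B_K\ .\tag{3.9}
$$

### 3.3 Flavour shifts

To connect with (1.1), consider a family $X_i=X_i^0+\phi_i(M)$, with $M\in\mathbb C^{n_F}$ and integer flavour charges $\phi_i$. We vary only non-anomalous symmetries, meaning that
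$$
\sum_i\phi_i\otimes\rho_i\otimes\rho_i=0,\quad 
\sum_i\phi_i\otimes\phi_i\otimes\rho_i=0,\quad
\sum_i\Big(X_i^0-\frac Q2\Big)\phi_i\otimes\rho_i=0 .\tag{3.10}
$$
The last two conditions are automatic for semisimple $G$. The form $\kappa$ is constant on the family. "Generic $M$" will mean outside a countable union of proper analytic subsets.

For $a,b\in\mathbb Z^{n_F}$ define
$$
f_a=\frac{F(z;M+\omega_2a)}{F(z;M)},\qquad \tilde f_b=\frac{F(z;M+\omega_1b)}{F(z;M)}\ .
$$
By (A.2) and (3.10) these are defects, and
$$
F(z;M+\omega_2a+\omega_1b)=\epsilon_{ab}\,Ff_a\tilde f_b
$$
with $\epsilon_{ab}$ independent of $z$. Up to row and column factors, $\epsilon_{ab}$ is cancelled by the global anomaly polynomial
$$
\mathcal P=\frac1{3\omega_1\omega_2\omega_3}\sum_i\Big(X_i-\frac Q2+\frac{\omega_3}2\Big)^3 ,
$$
as one sees by expanding the cube and comparing with (A.2). For $\hat I=e^{i\pi\mathcal P}I$ we obtain
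$$
\hat I(M+\omega_2a+\omega_1b)=u_a\tilde u_b\,\langle f_a,\tilde f_b\rangle,\qquad u_a,\tilde u_b\neq0 .\tag{3.11}
$$

Let $\mathcal R_0$ be the rank of the matrix on the left at generic $M$. Periodicity of the blocks shows that (1.1) implies $\mathcal R_0\le R$. This needs no regularity of the blocks, only that they are defined on the lattice of shifts of one generic point.

The prefactors used in [1] differ from $\mathcal P$ by linear terms and half-integer Chern-Simons terms. These only rescale rows and columns and insert periodic signs, so they do not affect the finiteness of $\mathcal R_0$.

## 4 Irrational anomalies

### 4.1 Non-degeneracy

*Let $G$ be $U(1)$ or have simple Lie algebra, let the fugacities be non-resonant, and let $\kappa$ be irrational. If a defect $f$ satisfies $\langle f,\tilde f\rangle=0$ for all defects $\tilde f$, then $f=0$. In particular $\mathcal R=\infty$.*

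Since $Ff$ is Weyl invariant, averaging with (J1) shows that $f$ annihilates all of $\tilde{\mathcal D}_1$. The operator $\tilde U^\mu$ maps $\tilde{\mathcal D}_1$ onto $\tilde{\mathcal D}_{c_\mu}$, with inverse $\tilde U^{-\mu}$. By (3.6),
$$
\langle f,\tilde{\mathcal D}_{c_\mu}\rangle=0\qquad\text{for all }\mu\in\Lambda .\tag{4.1}
$$
For $\kappa=0$ this says nothing new. For irrational $\kappa$ it supplies infinitely many different multipliers.

Weyl invariance gives $\kappa=\kappa_0B$ with $\kappa_0\notin\mathbb Q$. Moreover $B\Lambda$ contains $(\det B)\Lambda^*$. In a basis of $\Lambda$, the characters $c_\mu$ therefore include all points
$$
(c^{l_1},\dots,c^{l_n}),\qquad l\in\mathbb Z^n,\qquad c=e^{-2\pi i\kappa_0\det B},\tag{4.2}
$$
and $c$ is not a root of unity.

Fix $K$ and $\nu\in\Lambda^*$, and pair $f$ with the series (3.8):
$$
\Phi(\chi)=\langle f,\tilde f_{\nu,\chi}\rangle=\sum_{\mu\in\Lambda}a_\mu\,\chi(\mu)^{-1},\qquad
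a_\mu=J\big(Ff\,\psi_\nu(q^\mu z)\big).
$$
By (3.7), all terms have the same denominator in the sense of (3.1). Thus (J2) justifies the termwise integration and gives
$$
|a_\mu|\le C\,|q|^{\frac K2B(\mu,\mu)}\,e^{C|\mu|},
$$
with $C$ depending on $f,K,\nu$.

Choose $\beta>\frac12\big|\log|c|\big|$. For large $K$ we then have $|a_\mu|\le C'e^{-\beta|\mu|^2}$ for every $\nu$. By (4.1), $\Phi$ vanishes at all the points (4.2). In appendix B.2 we show that such a series vanishes identically. Its constant term gives
$$
J\big(Ff\,z^\nu/\tilde D_K\big)=0\qquad\text{for all }\nu\in\Lambda^* .\tag{4.3}
$$

Let $\mathsf p(z)$ be the Laurent polynomial formed by the factors listed in (J3) for the function $Ff/\tilde D_K$. Taking linear combinations of (4.3) we find
$$
\oint_T z^\nu\,\frac{\mathsf p\,Ff}{\tilde D_K}=0\qquad\text{for all }\nu\in\Lambda^* .
$$
The function $\mathsf p Ff/\tilde D_K$ is holomorphic near $T$ and all its Fourier coefficients vanish. Hence $f=0$, as claimed.

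The argument extends to quivers with flavours. Let $G=G_1\times G'$, with $G_1$ simple and $\kappa$ irrational on its lattice $\Lambda_1$. Assume that some multiplet is charged under $G_1$ only, that the fugacities are non-resonant with $|t_i|<1$, and that $I\neq0$. Then again $\mathcal R=\infty$.

To see this, build $f$ and $\tilde D_K$ from that multiplet and the roots of $G_1$, so that they depend only on the $G_1$ fugacity $z_1$. Weyl invariance makes $\kappa$ block diagonal, and the steps above give (4.3) for $\nu\in\Lambda_1^*$. The polynomial $\mathsf p$ depends only on $z_1$. We conclude that $f(z_1)\oint_{T'}F$ vanishes identically, where $T'$ is the torus of $G'$. Since $I\ne0$, this forces $f=0$.

### 4.2 SQCD

We now remove the defects. Let $G=SU(n+1)$ or $USp(2n)$, with charged irreducible multiplets $V_0,\dots,V_m$, where $m\ge n+1$. We take $V_0,\dots,V_n$ to be fundamentals, while the others are arbitrary.

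Let $T_j$ be the Dynkin index of $V_j$, normalised to 1 for the fundamental. We vary all the fugacities $t_j$ with $\sum_jT_jX_j$ fixed, so the flavour lattice is $\{b\in\mathbb Z^{m+1}:\sum_jT_jb_j=0\}$. We assume that $p$ and $q$ are multiplicatively independent.

*For these theories $\mathcal R_0=\mathcal R$ at generic $M$. Hence no decomposition (1.1) exists when $\kappa$ is irrational.*

A non-trivial monomial in at most $n+1$ of the $t_j$ is non-constant on the family. At generic $M$ it therefore lies outside $p^{\mathbb Z}q^{\mathbb Z}$, and in particular the fugacities are non-resonant. By (3.11) it remains to show that the $\tilde f_b$ span all the defects in $\tilde{\mathcal D}_1$. The argument for the $f_a$ is the same.

Let $\tilde f\in\tilde{\mathcal D}_{1,K}$ be Weyl invariant. Each component of the zero divisor of $\Theta(z^\alpha;q)$ is fixed pointwise by an affine reflection preserving $\tilde f$. The order of $\tilde f$ along it is thus even. At generic $M$ the pole there is at most simple, so it is absent. Therefore
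$$
\tilde f=\frac{h}{\prod_i\prod_{j=1}^K\Theta(t_ip^{-j}z^{\rho_i};q)}
$$
with $h$ holomorphic and Weyl invariant.

The weights of each multiplet sum to zero, so (A.1) gives
$$
h(q^\mu z)=q^{-\frac d2B_0(\mu,\mu)}z^{-dB_0\mu}h(z),\qquad d=K\sum_jT_j ,
$$
where $B_0$ is the form $B$ of one fundamental. The Laurent coefficients of $h$ are fixed by those at dominant weights of level at most $d$. For these groups there are $\binom{d+n}{n}$ such weights [23].

Now take $b_j=-K$ for $j>n$, and $b_j=k_j-K$ for $j\le n$, with $k_j\geq0$ and $k_0+\dots+k_n=d$. These vectors lie in the flavour lattice. The numerators of the corresponding $\tilde f_b$ are
$$
h_k=\prod_{j=0}^n\ \prod_{e=0}^{k_j-1}\ \prod_{\rho\in\square}\Theta(t_jp^{e-K}z^\rho;q),
$$
where $\square$ is the set of weights of the fundamental. There are $\binom{d+n}{n}$ of them.

To prove their independence we use the triangularity familiar from elliptic interpolation, as in [14]. Evaluate $h_k$ at the point with standard coordinates $z_j=(t_jp^{l_j-K})^{-1}$, $j=1,\dots,n$. The result vanishes unless $l_j\geq k_j$ for all $j\ge1$.

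At $l=k$, the argument of each theta function is a non-zero power of $p$, or else involves a non-trivial monomial in $t_0,\dots,t_n$. So the value is non-zero. The evaluation matrix is triangular and invertible, and the $h_k$ form a basis. This proves the claim.

Together with section 5, this shows that for $SU(N_c)$ SQCD with $N_f\ge N_c$,
$$
\mathcal R_0<\infty\quad\Longleftrightarrow\quad
\frac{\prod_{a=1}^{N_f}t_a\bar t_a}{(pq)^{N_f-N_c}}\ \text{is a root of unity}.
$$
The usual balancing condition is thus necessary for factorisation up to a root of unity, and only up to a root of unity.

## 5 Rational anomalies and holomorphic blocks

### 5.1 Finiteness

Let $G$ be arbitrary and $\kappa$ rational. Set $P=\{x\in\Lambda\otimes\mathbb R:|\rho_i(x)|\le1\text{ for all }i\}$, and normalise volumes so that $\Lambda$ has covolume one. *At non-resonant fugacities,*
$$
\mathcal R\le N_\kappa\,\frac{\det B}{\operatorname{vol}P}\ .\tag{5.1}
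$$
We prove this for the pairing on all of $\mathcal D_1\times\tilde{\mathcal D}_1$. Weyl symmetry plays no role in the proof. It also remains valid if the arguments of the root theta functions in (2.1) and (3.3) are multiplied by constants.

Let $R$ be the integer part of the right hand side of (5.1), and take $f_0,\dots,f_R\in\mathcal D_{1,K}$. By (3.5), the functions $U^\lambda f_j$ with $\lambda\in\Lambda_\kappa\cap LP$ lie in $\mathcal D_{1,K+L}$. For large $L$ their number grows as $(R+1)L^n\operatorname{vol}P/N_\kappa$. By (3.9), the dimension of that space grows as $L^n\det B$, which is smaller.

There is therefore a relation $\sum_jC_j(U)f_j=0$, with Laurent polynomials $C_j$ not all zero. Pairing it with $\tilde f\in\tilde{\mathcal D}_\chi$ and using (3.6) gives
$$
\sum_{j=0}^RC_j(\chi^{-1})\,\langle f_j,\tilde f\rangle=0\ .\tag{5.2}
$$

All the coefficients might vanish at the physical value $\chi=1$, so we approach it by continuity. Any $\tilde f_0,\dots,\tilde f_R\in\tilde{\mathcal D}_1$ extend, through the basis (3.8), to families $\tilde f_k(\chi)\in\tilde{\mathcal D}_\chi$. By (J2), $\det\langle f_j,\tilde f_k(\chi)\rangle$ is holomorphic in $\chi$. By (5.2) it vanishes on the dense set where some $C_j(\chi^{-1})\neq0$. It thus vanishes at $\chi=1$. This proves (5.1) and completes the proof of (1.2).

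### 5.2 4d holomorphic blocks

Consider a family satisfying (3.10), with rational $\kappa$, which contains a point $M_0$ where all $|t_i|<1$. None of the divisors (3.2) contains the family, so $I(M)$ is meromorphic. *Then $\mathcal R_0<\infty$.*

For non-resonant families this follows from (3.11) and (5.1). Superpotentials can force resonances, as in $\mathcal N=4$ SYM, and we treat these by a deformation. For each $i$, multiply $F$ by two copies of
$$
\Gamma(y_iz^{\rho_i})\,\Gamma(pq\,y_i^{-1}z^{-\rho_i})=1,\qquad y_i=(pq)^{1/2}e^{2\pi i\phi_i(M-M_0)/\omega_3}.
$$
This changes neither $A$, $\kappa$, the conditions (3.10), nor the matrix $\epsilon_{ab}^{-1}I(M+\omega_2a+\omega_1b)$. Every charge vector $(\rho_i,\phi_i)$ now occurs at least twice.

Opposite shifts of $X^0$ in two factors with equal charges preserve $\kappa$ and (3.10). A minimal relation contains at most one of two equal weights, so a generic combination of such shifts removes all resonances. At generic $M$, each minor of the matrix is holomorphic in the shifts near zero. The bound (5.1), applied to the enlarged set of weights, therefore persists at zero shift.

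*If $n_F=1$, then (1.1) holds with meromorphic blocks and with $R=\mathcal R_0$, which is the least possible number.*

Let $\mathbb K$ be the field of $\omega_1$-periodic meromorphic functions of $M$. Meromorphic functions $g_j$ are dependent over $\mathbb K$ exactly when their Casoratian $\det g_j(M+k\omega_1)$ vanishes identically. Hence the $\mathbb K$-span of the functions $\hat I(M+j\omega_2)$, $j\in\mathbb Z$, has dimension $R=\mathcal R_0$. A column $v$ of basis elements satisfies
$$
v(M+\omega_2)=\mathsf A(M)\,v(M),\qquad \mathsf A\in GL_R(\mathbb K).
$$
In the variable $e^{2\pi iM/\omega_1}$ this is a $q_\tau$-difference system, with $q_\tau=e^{2\pi i\omega_2/\omega_1}$ and $|q_\tau|\ne1$.

Praagman's theorem [24] states that any such system, with coefficients meromorphic on $\mathbb C^*$, has an invertible matrix solution $\mathsf Y$ meromorphic on $\mathbb C^*$. Write $\hat I=wv$ with a row $w\in\mathbb K^R$. Then
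$$
I=e^{-i\pi\mathcal P}\sum_{c=1}^{R}\mathcal B_c\tilde{\mathcal B}_c,\qquad \mathcal B=w\mathsf Y,\qquad\tilde{\mathcal B}=\mathsf Y^{-1}v\ .\tag{5.3}
$$
By construction $\mathcal B$ has period $\omega_1$ and $\tilde{\mathcal B}$ has period $\omega_2$.

### 5.3 Lens index

The index on $L_r\times S^1$ is a finite sum over gauge holonomies [1], [25]. Up to signs and zero-point monomials, a chiral with fugacity $w$ and holonomy $h$ contributes
$$
\Gamma(wp^{[h]};pq,p^r)\,\Gamma(wq^{r-[h]};pq,q^r)=\prod_{b=0}^{r-1}\Gamma(wp^{[h+b]}q^b;p^r,q^r),
$$
where $[h]\in\{0,\dots,r-1\}$ is the residue of $h$. The equality follows by matching the factors of the infinite products. A pair of roots contributes $\Theta(z^\alpha p^{[h]};p^r)\Theta(z^{-\alpha}q^{[h]};q^r)$.

We assume that the total monomial in $z$ is single valued, as is needed to define the integral. Each sector is then an integral of the kind covered by section 5.1, with $\omega_{1,2}$ replaced by $r\omega_{1,2}$. Moreover
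$$
\sum_{b=0}^{r-1}\Big(X+\omega_1[h+b]+\omega_2b-\frac{rQ}2\Big)=r\Big(X-\frac Q2\Big),
$$
independently of $h$. In every sector the anomaly is therefore $r\kappa$, the conditions (3.10) hold, and the prefactor is $\mathcal P/r$ up to terms of degree at most one in $M$.

A finite sum of matrices of finite rank has finite rank. For rational $\kappa$ and fixed flavour holonomies, the conclusions of section 5.2 thus hold for the lens index, with periods $r\omega_1$ and $r\omega_2$. They hold for any constant weights given to the sectors.

### 5.4 SQED

For $U(1)$ with $N_f$ flavours we have
$$
F=z^\xi\prod_{a=1}^{N_f}\Gamma(t_a/z)\,\Gamma(\bar t_az),\qquad c=e^{-2\pi i\kappa}=\prod_a\frac{pq}{t_a\bar t_a}\ .
$$
The case treated in [1] has $c=1$. Let $c$ instead be a primitive $N$-th root of unity. Assume that $p,q$ are multiplicatively independent, and that $t_a\bar t_b$ and $t_a/t_b$ ($a\neq b$) lie outside $p^{\mathbb Z}q^{\mathbb Z}$.

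Here $B=2N_f$ and $\operatorname{vol}P=2$, so (5.1) gives $\mathcal R\le NN_f$. In appendix B.3 we prove that
$$
\mathcal R=NN_f\qquad\text{for all sufficiently large }\xi .\tag{5.4}
$$

The extra blocks have a simple origin. The residue at the Higgs branch pole $z=t_ap^kq^l$ is a product of two vortex coefficients times $c^{kl}$. This coupling between the two solid tori is a sum of exactly $N$ products, one for each value of $l$ mod $N$. The same factor $N$ is the number of torus ground states of the 3d topological theory which dresses the non-invertible chiral rotation [16], [17].

Some questions remain open. We have constructed meromorphic blocks in one flavour variable at a time, and in several variables we have only proved finite rank. We have not shown that the blocks for different $r$ can be chosen to coincide, and we have not treated $S^2\times T^2$. It would also be interesting to compute $\mathcal R$ exactly for non-abelian theories.

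## A Special functions

We use
$$
\Theta(x;p)=(x;p)_\infty(p/x;p)_\infty,\qquad 
\Gamma(x)=\Gamma(x;p,q)=\frac{(pq/x;p,q)_\infty}{(x;p,q)_\infty},
$$
with $(x;p,q)_\infty=\prod_{a,b\ge0}(1-xp^aq^b)$. These satisfy $\Gamma(x)\Gamma(pq/x)=1$ and
$$
\Theta(p^kx;p)=(-x)^{-k}p^{-k(k-1)/2}\,\Theta(x;p),\qquad \Gamma(qx)=\Theta(x;p)\Gamma(x),\tag{A.1}
$$
together with the same relations for $p\leftrightarrow q$. Iterating, for all integers $j,k$,
$$
\frac{\Gamma(q^jp^kx)\,\Gamma(x)}{\Gamma(q^jx)\,\Gamma(p^kx)}=\big(-x\,q^{(j-1)/2}p^{(k-1)/2}\big)^{-jk}.\tag{A.2}
$$

The modular formula of Felder and Varchenko [26] reads
$$
\Gamma(e^{2\pi iX/\omega_3})=e^{-\frac{i\pi}3\mathsf b(X)}\,
\Gamma\big(e^{\frac{2\pi iX}{\omega_1}};e^{\frac{2\pi i\omega_2}{\omega_1}},e^{-\frac{2\pi i\omega_3}{\omega_1}}\big)\,
\Gamma\big(e^{\frac{2\pi iX}{\omega_2}};e^{\frac{2\pi i\omega_1}{\omega_2}},e^{-\frac{2\pi i\omega_3}{\omega_2}}\big).\tag{A.3}
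$$
Here $\mathsf b(X)=(X-\frac Q2+\frac{\omega_3}2)^3/(\omega_1\omega_2\omega_3)$ up to a polynomial of degree one, and $\Gamma(x;q^{-1},p)=1/\Gamma(qx;q,p)$. The formula also applies to the vector multiplet, because $\Theta(x;p)\Theta(1/x;q)=1/(\Gamma(x)\Gamma(1/x))$.

## B Computations

### B.1 Analytic continuation

Write the denominator of (3.1) as $\Pi_s=\prod_j(1-y_j)$, where $y_j$ runs over the monomials $s_ip^aq^bz^{\rho_i}$ with $a,b\geq0$. For $|s_i|<1$ put $J(h,s)=\oint_Th/\Pi_s$. We continue this to $|s_i|<L$, for arbitrary $L>1$.

Suppose a set $S$ of weights contains no minimal relation. By Gordan's theorem of the alternative, there is a real vector $x_S$ with $e^{\rho(x_S)}<1/L$ for all $\rho\in S$. Let $T_S$ be the torus $\log|z|=x_S$. Let $\mathcal K$ be the compact set where $\log|z|$ lies in the convex hull of $0$ and the finitely many $x_S$.

For $|s_i|<L$, only finitely many factors $1-y_j$ can vanish on $\mathcal K$. We absorb all the others into the numerator.

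If the weights of the remaining factors contain a minimal relation, then $\sigma=\prod y_j^{n_j}$ is independent of $z$. Telescoping gives
$$
1=\frac1{1-\sigma}\sum_jP_j(y)\,(1-y_j)
$$
with polynomials $P_j$. Inserting this identity produces terms with one denominator fewer. After finitely many steps, the set $S$ of denominator weights in each term contains no minimal relation.

For $|s_i|<1$ we can move the contour of such a term linearly from $T$ to $T_S$. No pole is crossed, because $|z^\rho|\le1$ along the way for $\rho\in S$. On $T_S$ the term is holomorphic for all $|s_i|<L$.

Thus $J(h,s)$ is a finite sum of holomorphic integrals divided by products of factors $1-\sigma$. This proves the continuation, the location (3.2) of the poles, and (J2). It also shows holomorphic dependence on any parameters in $h$.

For small $s$ we have
$$
J(h,s)=J\big(h\,\Pi_{s'}/\Pi_s,\ s'\big),\qquad J(h,s)=J\big(h(u\,\cdot),\ (s_iu^{\rho_i})_i\big).
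$$
In the first identity $s_i'=s_ip^{-a_i}q^{-b_i}$ with $a_i,b_i\ge0$, so that $\Pi_{s'}/\Pi_s$ is holomorphic. In the second $u\in T_{\mathbb C}$, and it follows from Cauchy's theorem. Both persist under continuation.

Any two presentations (3.1) have a common denominator. By the first identity, $J$ therefore depends only on $\Psi$ and is linear. The second identity, together with the change of variables by a Weyl element, gives (J1).

For (J3), cancel the indicated factors and then vary $s$, keeping the rest of the numerator fixed. The integral over $T$ is holomorphic in a polydisc centred at the origin and containing the given $s$. It agrees with $J$ for small $s$, and hence at the given point.

### B.2 Zeros of a Laurent series

Let $\Phi(y)=\sum_{k\in\mathbb Z}a_ky^k$ with $|a_k|\le Ce^{-\beta k^2}$. Suppose $\Phi(c^l)=0$ for all $l\in\mathbb Z$, where $c$ is not a root of unity and $\gamma=\big|\log|c|\big|<2\beta$. We show that $\Phi=0$.

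If $|c|=1$ the zeros accumulate, and we are done. Otherwise assume $\Phi\neq0$, and let $m(x)$ be the mean of $\log|\Phi|$ on the circle $|y|=e^x$. The coefficient bound gives
$$
m(x)\le \frac{x^2}{4\beta}+O(1).
$$
By Jensen's formula, $m$ is convex and its slope increases by at least one at each point of $\gamma\mathbb Z$. Hence
$$
m(x)\ge\frac{x^2}{2\gamma}-O(|x|).
$$
The two estimates contradict $\gamma<2\beta$.

In $n$ variables, fix $y_2,\dots,y_n$ at powers of $c$ and apply this to $y_1$. Each coefficient of $y_1^k$ then vanishes at all such points, and induction on $n$ finishes the proof.

### B.3 SQED index

Take defects $f,\tilde f$ whose poles come only from the antifundamentals. The poles of $Ff\tilde f$ enclosed by the contour are then at $z_{akl}=t_ap^kq^l$, with $k,l\ge0$.

Under the assumptions of section 5.4, these are simple poles of $F$ with non-zero residues. Taking $z\to t_a$ in (2.3) gives
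$$
\operatorname*{Res}_{z=z_{akl}}\frac{F}{z}=c^{kl}\,v_{al}\,\tilde v_{ak}\,z_{akl}^{\,\xi},
$$
with non-zero $v_{al},\tilde v_{ak}$ independent of $\xi$.

Choose $\varepsilon<|pq|^N\min_a|t_a|$ such that the circle $|z|=\varepsilon$ avoids all possible poles. We deform the contour to this circle. The circle itself, and the finitely many antifundamental poles inside it, contribute $O(\varepsilon^\xi)$ as $\xi\to+\infty$. Therefore
$$
\langle f,\tilde f\rangle=\sum_{|z_{akl}|>\varepsilon}c^{kl}\,v_{al}\,\tilde v_{ak}\,z_{akl}^{\,\xi}\,f(t_aq^l)\,\tilde f(t_ap^k)+O(\varepsilon^\xi).
$$

The finitely many points $t_aq^l$ of modulus greater than $\varepsilon$ are distinct on $\mathbb C^*/p^{\mathbb Z}$, and they avoid the allowed poles. By Riemann-Roch, for each $a$ and $0\le l<N$ there is a defect $f_{al}$ equal to 1 at $t_aq^l$ and to 0 at the other points. Choose $\tilde f_{bk}$, $0\le k<N$, in the same way.

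In the $NN_f\times NN_f$ matrix $\langle f_{al},\tilde f_{bk}\rangle$, divide the rows by $v_{al}(t_aq^l)^\xi$ and the columns by $\tilde v_{bk}p^{k\xi}$. As $\xi\to+\infty$ the matrix tends to $\delta_{ab}\,c^{kl}$, whose determinant is
$$
\prod_{0\le j<k<N}(c^k-c^j)^{N_f}\neq0\ .
$$
Thus $\mathcal R\geq NN_f$ for large $\xi$, which proves (5.4).
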